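\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\newcommand{\T}{\mathcal{T}}

\title{Bound state and scattering state of massive scalar field in Schwarzschild spacetime: Complete spectrum at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three results are proved for a scalar field of mass $\mu$ around a Schwarzschild black hole of mass $M$, for every angular momentum $l$. (1) At every coupling $\alpha=M\mu$, the complex bound-state frequencies correspond one to one to the hydrogen levels $n=l+1,l+2,\dots$. No state is gained or lost as $\alpha$ varies, and all states lie in an explicit bounded region independent of $l$. (2) The frequencies obey a Rydberg formula with a complex quantum defect $\delta_l$. Its imaginary part is fixed exactly by the threshold absorption probability and satisfies $0<\im\delta_l\le2\alpha$. (3) At strong coupling there are bound states whose frequencies grow like $\mu\alpha^{1/3}$. Their real parts far exceed the rest mass, and they show that the size of the bounded region is of optimal order.
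\end{abstract}

\section{Introduction}

Outside a black hole with the line element
\begin{equation}
ds^2=-\Big(1-\frac{2M}{r}\Big)dt^2+\Big(1-\frac{2M}{r}\Big)^{-1}dr^2+r^2d\Omega^2,
\end{equation}
a minimally coupled scalar field of mass $\mu>0$ obeys
\begin{equation}
(\Box-\mu^2)\Phi=0. \label{KG}
\end{equation}
A bound state is a mode $\Phi=e^{-i\omega t}\phi(r)Y_{lm}$ that is ingoing at the horizon and decays exponentially at infinity. Since the horizon absorbs, $\omega$ is complex, and these modes are also called quasibound states.

Li, Chen and Dai \cite{LCD} wrote the solutions of Eq.~(\ref{KG}) in terms of confluent Heun functions and characterized the eigenvalues implicitly, as the zeros of a Wronskian. An implicit condition does not tell whether zeros exist, where they lie, or how many there are. In this paper, we answer these questions for every coupling $\alpha=M\mu>0$ and every $l=0,1,2,\dots$. The spectrum is symmetric under $\omega\to-\bar\omega$, so we describe the half with $\re\omega\ge0$.

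\textit{(I) Location.} Every bound state has $\re\omega>0$, $\im\omega<0$, and
\begin{equation}
|\mu^2-\omega^2|^{1/2}<\mu\,\min\{320\,\alpha,\ 7\,\alpha^{1/3}\}. \label{I}
\end{equation}

\textit{(II) Quantum defect.} There is a unique continuous function $\delta_l(\alpha)$, tending to $0$ as $\alpha\to0$, such that the ingoing solution at $\omega=\mu$ is asymptotic at large $r$ to a multiple of
\begin{equation}
r^{-3/4}\cos\Big(2\mu\sqrt{2Mr}-l\pi-\frac{3\pi}{4}+\pi\delta_l\Big). \label{defdelta}
\end{equation}
It satisfies
\begin{equation}
\im\delta_l=-\frac1{4\pi}\ln\Big[1-(1-e^{-8\pi\alpha})\,\T_l^{\rm ext}(\alpha)\Big],\qquad 0<\im\delta_l\le2\alpha. \label{II}
\end{equation}
Here $\T_l^{\rm ext}(\alpha)$ is the absorption probability of a massless scalar wave of frequency $\mu$ by an extremal Reissner-Nordstr\"om black hole of mass $M$.

\textit{(III) Complete spectrum.} All the bound states, counted with multiplicity, form one sequence $\omega_n$, $n=l+1,l+2,\dots$, with
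\begin{equation}
\omega_n=\mu\left[1-\frac{\alpha^2}{2(n-\delta_l)^2}+\frac{15\,\alpha^4}{8(n-\delta_l)^4}+O(n^{-5})\right] \label{III}
\end{equation}
as $n\to\infty$ at fixed $l$ and $\alpha$. The states can be followed continuously as the coupling is lowered to zero, and $M\mu^2/(\mu^2-\omega_n^2)^{1/2}\to n$ in that limit.

\textit{(IV) Strong coupling.} There are infinitely many distinct constants $c_j$, independent of $l$, with $\re c_j>0>\im c_j$, such that for each $l$ and $j$ there is a bound state with
\begin{equation}
\omega=\mu\,\alpha^{1/3}\,[c_j+o(1)],\qquad\alpha\to\infty. \label{IV}
\end{equation}

By (III) and (IV), neither power of $\alpha$ in Eq.~(\ref{I}) can be improved. The numerical constants are not optimized.

Bound states of black holes have a long history. For small $\alpha$, the hydrogen-like levels and their widths are obtained by matched expansions \cite{Ternov,Detweiler,Baumann}. At finite $\alpha$, individual levels are computed by continued fractions \cite{Dolan}, by shooting \cite{Barranco}, and by the WKB method \cite{KSZ}. A bound on the location of all poles is given in Ref.~\cite{Barranco} for a toy potential. Connection formulas for the confluent Heun equation are available \cite{Bonelli}. Ferreira and Castro \cite{FC} express the bound-state Wronskian as the limit of a recurrence and find its roots numerically, making no claim of completeness. Batic, Dutykh and Schmidt \cite{BDS} rigorously isolate nine quasinormal frequencies of the massless field. The Green function near $\omega=\mu$ is analyzed by Koyama and Tomimatsu \cite{KT} and, rigorously for real frequencies, by Pasqualotto, Shlapentokh-Rothman and Van de Moortel \cite{PSV}. Existence theorems are known for bound states of static bodies without a horizon \cite{Sussman} and for real and growing modes in the Kerr spacetime \cite{SR}. To our knowledge, the whole Schwarzschild bound-state spectrum has not been determined before at any coupling.

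We borrow three ideas. The relation between a quantum defect and a threshold phase shift is Seaton's \cite{Seaton}, and its absorptive version is familiar from hadronic atoms \cite{Trueman}. Counting states by the argument principle follows Levinson \cite{Levinson}. The integral transform in section~\ref{dual} is of the type introduced by Whiting \cite{Whiting}; see also Ref.~\cite{CT}. Such a transform was recently used to identify the quasinormal modes of Reissner-Nordstr\"om and Kaluza-Klein black holes \cite{flavor}. A Kaluza-Klein black hole is a boosted Schwarzschild string, on which a massless wave obeys the radial equation of a massive field. We therefore claim no priority for the correspondence in section~\ref{dual} or for its direct consequence, Eq.~(\ref{grey}). What is new is its use on the bound-state sheet to control the entire spectrum.

In section~\ref{setup}, we fix the boundary conditions and define the Jost function. In section~\ref{dual}, we convert the radial equation to that of a massless field. In section~\ref{scat}, we treat scattering states. In section~\ref{loc}, we prove (I). In section~\ref{spec}, we prove (II) and (III). In section~\ref{strong}, we prove (IV). Section~\ref{comp} compares the results with earlier treatments, and section~\ref{concl} concludes.

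\section{Scalar field in Schwarzschild spacetime \label{setup}}

\subsection{Radial equation}

From now on we set $2M=1$, so that $\mu=2\alpha$. Let $\Delta=r(r-1)$, $y=r-1$, $L=l(l+1)$, and
\begin{equation}
s=-i\omega,\quad k=\sqrt{\mu^2-\omega^2},\quad \epsilon=k+s,\quad b=\frac{\epsilon^2}{2k},\quad \nu=s-b=\frac{\mu^2}{2k}-k. \label{par}
\end{equation}
The $\omega$-plane is cut along $(-\infty,-\mu]\cup[\mu,\infty)$, and $\re k>0$ off the cuts. For $\omega>\mu$ we put $\eta=\sqrt{\omega^2-\mu^2}$, so that $k=\mp i\eta$ at $\omega\pm i0$. The radial equation reads
\begin{equation}
\Delta(\Delta\phi')'=(k^2r^4-\mu^2r^3+L\Delta)\,\phi. \label{rad}
\end{equation}

\subsection{Boundary condition}

The regular and the irregular solution are defined by
\begin{equation}
\phi_H=y^s\sum_{j\ge0}a_jy^j,\quad a_0=\frac1{\Gamma(1+2s)};\qquad\qquad \phi_\infty\sim e^{-ky}y^{\nu-1}\quad(y\to\infty).
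\end{equation}
We use the following standard facts \cite{Olver,Sibuya}, also for the analogous solutions introduced later. A Frobenius solution with this normalization is holomorphic in the parameters of the equation, even where $2s$ is a negative integer. For $k\neq0$, the asymptotic form at infinity defines a unique solution, holomorphic in the parameters. That form holds for $|\arg(ky)|<3\pi/2$, locally uniformly in the parameters, and may be differentiated.

With $W[\phi_1,\phi_2]=\Delta(\phi_1\phi_2'-\phi_1'\phi_2)$, the Jost function is
\begin{equation}
F(\omega)=W[\phi_\infty,\phi_H].
\end{equation}
It is holomorphic in the cut plane and continuous up to each side of the cuts, except at $\pm\mu$. Also $F(-\bar\omega)=\overline{F(\omega)}$. The bound states are the zeros of $F$ in the cut plane, and multiplicity means the order of the zero.

When the equation has real coefficients, the current $J[\phi]=\Delta\im(\bar\phi\phi')$ is constant, and expanding the moduli gives
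\begin{equation}
|W[\phi_1,\phi_2]|^2-|W[\bar\phi_1,\phi_2]|^2=-4J[\phi_1]J[\phi_2]. \label{flux}
\end{equation}

\section{Converting massive field equation to massless field equation \label{dual}}

\subsection{Laplace transform}

First take $s>0$, so that $k>0$ and $b>0$. The substitution $\phi=y^se^{-ky}g$ turns Eq.~(\ref{rad}) into the confluent Heun equation
\begin{equation}
y(1+y)g''+[1+2s+(2+2s-2k)y-2ky^2]g'-[2k(1+b)(1+y)+L-\epsilon]g=0. \label{heun}
\end{equation}
We seek $g=\int_0^\infty e^{-2kxy}H(x)dx$, with $H$ equal to $x^b$ times an analytic function near $x=0$ and of polynomial growth. Integration by parts produces no boundary terms, and it replaces $y^j\partial_y^ig$ by $(\partial_x/2k)^j[(-2kx)^iH]$. Hence Eq.~(\ref{heun}) holds if
\begin{equation}
DH''+(D'+2A)H'+[k-s-\epsilon^2-L+2k(1-2s)x]H=0,
\end{equation}
where $D=x(1+x)$ and $A=kD-sx-b/2$. Putting $H=e^{-kx}x^{b/2}(1+x)^{s-b/2}\psi$ removes the term $2AH'$ and gives
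\begin{equation}
D(D\psi')'=[A^2+(\epsilon^2+4ksx+L)D]\psi.
\end{equation}
Let $x_0=\epsilon/2k$. Then $k(x+x_0)^2+A=2kD$ and $k(x+x_0)^2-A=2sx+b$. Multiplying these two relations, we arrive at
\begin{equation}
D(D\psi')'=[k^2(x+x_0)^4+LD]\,\psi. \label{dualeq}
\end{equation}

\subsection{Jost function}

Define solutions of Eq.~(\ref{dualeq}) and their Wronskian by
\begin{equation}
\psi_H=\frac{x^{b/2}[1+O(x)]}{\Gamma(1+b)},\qquad\psi_\infty\sim e^{-kx}x^{-s-1},\qquad\tilde F=D(\psi_\infty\psi_H'-\psi_\infty'\psi_H),
\end{equation}
where $\psi_H$ is the Frobenius solution. At large $x$ we have $\psi_H=e^{kx}x^{s-1}[\tilde F/2k+o(1)]$. The corresponding $H$ behaves as $x^b/\Gamma(1+b)$ at $0$ and as $x^{2s-1}[\tilde F/2k+o(1)]$ at infinity. By Watson's lemma,
\begin{equation}
\phi_\infty=(2k)^{1+b}\,y^se^{-ky}\int_0^\infty e^{-2kxy}H(x)\,dx.
\end{equation}
As $y\to0$, the integral and its derivative are governed by large $x$, so that $y^s\phi_\infty$ and $-y^{s+1}\phi_\infty'/s$ both tend to $(2k)^{b-2s}\Gamma(2s)\tilde F$. Evaluating $W[\phi_\infty,\phi_H]$ at $y\to0$ gives
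\begin{equation}
F=(2k)^{b-2s}\,\tilde F. \label{FF}
\end{equation}
By analytic continuation, Eq.~(\ref{FF}) holds in the whole cut plane, and by continuity it holds on both sides of the cuts. In particular, $F$ and $\tilde F$ have the same zeros.

\section{Scattering state \label{scat}}

\subsection{Absorption probability: Exact relation}

Let $\omega>\mu$. The solution $\phi_\infty$ is the outgoing wave at $\omega+i0$ and its complex conjugate at $\omega-i0$. The absorption probability is therefore
\begin{equation}
\T_l(\omega)=1-\left|\frac{F(\omega-i0)}{F(\omega+i0)}\right|^2. \label{Tdef}
\end{equation}

At $\omega+i0$ we have $b=-iB$ with $B=(\omega+\eta)^2/2\eta$. In the variable $\rho=x+x_0$, Eq.~(\ref{dualeq}) becomes
\begin{equation}
D(D\psi')'+(\eta^2\rho^4-LD)\psi=0,\qquad D=(\rho-\rho_+)(\rho-\rho_-),\qquad\rho_\pm=\frac{\omega\pm\eta}{2\eta}.
\end{equation}
This describes a massless scalar wave of frequency $\eta$ on a Reissner-Nordstr\"om black hole with horizons $\rho_\pm$. We denote its absorption probability by $\T_l^{\rm RN}$.

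Both $\phi_\infty$ and $\psi_\infty$ carry the current $\eta$. Since $|\Gamma(1+ia)|^2=\pi a/\sinh\pi a$, the currents of $\phi_H$ and $\psi_H$ are $-\sinh(2\pi\omega)/2\pi$ and $-\sinh(\pi B)/2\pi$. Eq.~(\ref{flux}) shows that $F(\omega+i0)\ne0$ and
\begin{equation}
\T_l=\frac{2\eta\sinh2\pi\omega}{\pi|F(\omega+i0)|^2},\qquad\T_l^{\rm RN}=\frac{2\eta\sinh\pi B}{\pi|\tilde F(\omega+i0)|^2}\le1.
\end{equation}
With $|(2k)^{b-2s}|^2=e^{-\pi(B-2\omega)}$, Eq.~(\ref{FF}) gives
\begin{equation}
\T_l(\omega)=\frac{1-e^{-4\pi\omega}}{1-e^{-2\pi B}}\;\T_l^{\rm RN}. \label{grey}
\end{equation}
Because $B-2\omega=(\omega-\eta)^2/2\eta>0$, the prefactor is less than one. No frequency is absorbed completely, and so
\begin{equation}
F(\omega\pm i0)\ne0\qquad(\omega>\mu). \label{nocut}
\end{equation}
This will prevent bound states from entering or leaving through the cut.

\subsection{Absorption probability: Threshold limit}

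Measure $\rho$ in units of $1/\eta$. The frequency is then $1$, and the horizons $\rho_\pm=(\omega\pm\eta)/2$ both tend to $\alpha$ as $\omega\to\mu$. With $f=(1-\rho_+/\rho)(1-\rho_-/\rho)$ and $d\rho_*=d\rho/f$, the function $\rho\psi$ obeys a Schr\"odinger equation with the potential
\begin{equation}
U=f\Big(\frac L{\rho^2}+\frac{f'}\rho\Big)\ge0,\qquad\int U\,d\rho_*=\frac1{\rho_+}\Big(L+\frac12-\frac{\rho_-}{6\rho_+}\Big).
\end{equation}
Fix $\rho_*=0$ at $\rho=2\alpha$. As $\omega\to\mu$, the function $U(\rho_*)$ converges pointwise to the extremal potential, and its integral converges to the extremal integral. By Scheff\'e's lemma it converges in $L^1$. The Volterra equations for the Jost solutions show that the transmission probability at fixed nonzero frequency is continuous in this norm. Hence
\begin{equation}
\T_l(\mu):=\lim_{\omega\to\mu}\T_l(\omega)=(1-e^{-8\pi\alpha})\,\T_l^{\rm ext}(\alpha). \label{Tthr}
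\end{equation}
Visser's inequality \cite{Visser} states that the transmission probability at unit frequency is at least $\sech^2(\frac12\int|U|d\rho_*)$. Therefore
\begin{equation}
(1-e^{-8\pi\alpha})\sech^2\frac{L+1/3}{2\alpha}\le\T_l(\mu)\le1-e^{-8\pi\alpha}. \label{Tbound}
\end{equation}

\section{Bound state: Location of eigenvalue \label{loc}}

\subsection{Excluded frequency \label{excl}}

\textit{Upper half-plane.} If $F(\omega)=0$ with $\im\omega>0$, then $\phi_H$ decays at both ends, and
\begin{equation}
\omega^2\int_1^\infty\frac{r^4}{\Delta}|\phi_H|^2dr=\int_1^\infty\big[\Delta|\phi_H'|^2+(\mu^2r^2+L)|\phi_H|^2\big]dr.
\end{equation}
This makes $\omega^2$ positive, a contradiction.

\textit{Real axis.} For $0<\omega<\mu$, the solution $\phi_\infty$ is real and carries no current, whereas $J[\phi_H]\ne0$. Hence $F\ne0$.

\textit{Imaginary axis.} For real $s$, including $s=0$, we have $k>|s|$, so $x_0>0$ and $b>0$. Then $\psi_H$ and $D\psi_H'$ are positive near $x=0$, and by Eq.~(\ref{dualeq}) both increase. Hence $\psi_H$ cannot decay, and $F\neq0$.

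Thus all bound states with $\re\omega\ge0$ lie in the open fourth quadrant.

\subsection{Upper bound \label{upper}}

We now show that $|b|$ cannot be small at a bound state. Put
\begin{equation}
x=\tau z,\qquad\tau=k^{-1/2},\qquad h=1+\tau z,\qquad z_0=\frac{\epsilon}{2\sqrt k},\qquad b=2z_0^2, \label{scale}
\end{equation}
and follow $\psi_H$ along the ray $z>0$. There $|\arg\tau|\le\pi/4$, $|\arg h|\le\pi/4$, and $|h|\ge1$. By Eq.~(\ref{dualeq}), the function $v=zh\,\partial_z\psi_H/\psi_H$ satisfies
\begin{equation}
zh\,v'=(z+z_0)^4-v^2+L\tau zh,\qquad v=z_0^2+O(z). \label{ric}
\end{equation}
At a bound state, $\psi_H\propto\psi_\infty$, so $v/z^2\to-1$ as $z\to\infty$.

Suppose that $a=|z_0|\le1/25$. Convexity of the fourth power, with weights $10/11$ and $1/11$, gives
\begin{equation}
(z+a)^4\le1.331z^4+1331a^4\le1.331z^4+0.0035. \label{convex}
\end{equation}
Let $P(z)=z^4+L|\tau|z$, and define $z_1>0$ by $P(z_1)=0.06$.

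\textit{Region $z\le z_1$.} Let $w=v-z_0^2$. As long as $|w|\le0.1$, we have $2a^2+|w|\le\sigma=0.1032$, and Eq.~(\ref{ric}) gives
\begin{equation}
z|w|'\le q(z)+\sigma|w|,\qquad q=(z+a)^4-a^4+L|\tau|z.
\end{equation}
Since $w=O(z)$ and $q/z$ increases, integration gives
\begin{equation}
|w|\le\frac{q}{1-\sigma}\le\frac{1.331\times0.06+0.0035}{0.8968}<0.093.
\end{equation}
By continuity this holds on all of $(0,z_1]$. In particular, $|v(z_1)|<0.1$.

\textit{Region $z\ge z_1$.} Write $v=X+iY$ and $\theta=\arg h$. Maximizing over $Y$ gives $\re(e^{-i\theta}v^2)\le X^2/\cos\theta\le\sqrt2X^2$. Also $\re[e^{-i\theta}(z+z_0)^4]\ge z^4/\sqrt2-[(z+a)^4-z^4]$. Eqs.~(\ref{ric}) and (\ref{convex}) then give
\begin{equation}
z|h|X'\ge0.376\,P(z)-0.0035-\sqrt2X^2.
\end{equation}
For $z\ge z_1$ and $X=-0.1$, the right side exceeds $0.004$. So $X$ never reaches $-0.1$. Nor can $\psi_H$ vanish, since $X$ would tend to $-\infty$ just before a zero. Hence $X>-0.1$ for all $z$, which contradicts $v/z^2\to-1$.

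Every bound state therefore has $|z_0|>1/25$, and so
\begin{equation}
|b|>\frac1{320}. \label{bbound}
\end{equation}
For $\omega$ in the fourth quadrant, $k$ and $-s$ both lie in the first quadrant. Thus $|k-s|^2\ge|k|^2+|s|^2\ge\max\{|k|^2,\mu^2\}$, where we used $k^2-s^2=\mu^2$. Since $\epsilon=\mu^2/(k-s)$, we obtain $2|b|\le\min\{\mu^2/|k|,\ \mu^4/|k|^3\}$. With Eq.~(\ref{bbound}),
\begin{equation}
|k|<160\mu^2,\qquad|k|^3<160\mu^4. \label{kbound}
\end{equation}
As $\mu=2\alpha$ and $320^{1/3}<7$, this proves (I).

\section{Bound-state eigenvalue: Complete spectrum \label{spec}}

In this section we use the Coulomb variables
\begin{equation}
m=\mu^2,\qquad Z=mr,\qquad K=\frac km,\qquad\xi=\frac1{2K}.
\end{equation}
Then $\omega=\mu(1-mK^2)^{1/2}$ and $\nu=\xi-m/2\xi$. The function $u=[Z(Z-m)]^{1/2}\phi$ obeys
\begin{equation}
\frac{d^2u}{dZ^2}=Q_Ku,\qquad Q_K=\frac{K^2Z^2-Z}{(Z-m)^2}+\frac L{Z(Z-m)}-\frac{m^2}{4Z^2(Z-m)^2}. \label{ueq}
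\end{equation}
At $m=0$ this is the Coulomb equation, $Q_K=K^2-1/Z+L/Z^2$. We write $u_C$ for its solution that behaves as $Z^{l+1}$ at the origin. The functions $u_H$ and $u_\infty$ correspond to $\phi_H$ and $\phi_\infty$, and $W$ now denotes the ordinary Wronskian in $Z$.

\subsection{Regular solution: Weak-coupling limit}

Let $K$ range over a bounded set, and choose $Z_0>0$ with $|K|^2Z_0^2+Z_0\le1/8$. By Eq.~(\ref{rad}), the function $X=\re(\Delta\phi_H'/\phi_H)$ satisfies
\begin{equation}
\Delta\frac{dX}{dr}\ge-r^2(|K|^2Z^2+Z)-X^2\ge-\frac\Delta4-X^2\qquad(2\le r\le Z_0/m).
\end{equation}
As $m\to0$, $\phi_H$ tends to the Legendre polynomial $P_l(2r-1)$ at fixed $r$, so $X(2)>-1/2$ for small $m$. Wherever $X=-(r-1)/2$, the inequality gives $dX/dr>-1/2$. Hence $X>-(r-1)/2$ on the whole interval. That is, $\phi_H$ has no zero there and $r^{1/2}|\phi_H|$ increases.

Normalize $u_H$ so that its Cauchy data at $Z_0$ form a unit vector. Along any sequence with $m\to0$, a subsequence converges to a nonzero solution $u$ of the Coulomb equation for which $Z^{-1/2}|u|$ is nondecreasing on $(0,Z_0]$. This solution vanishes at the origin and not at $Z_0$, so it is a multiple of $u_C$. Therefore
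\begin{equation}
\frac{u_H(Z)}{u_H(Z_0)}\longrightarrow\frac{u_C(Z)}{u_C(Z_0)}\qquad(m\to0), \label{weak}
\end{equation}
together with the derivative, uniformly for bounded $K$ and locally uniformly in $Z>0$.

\subsection{Irregular solution: Threshold limit}

The solution $u_\infty$ has a turning point that recedes to infinity as $K\to0$. We avoid it by working on the negative side of the $Z$-plane. Fix $m_0>0$, and let $0\le m\le m_0$ and $\re K\ge0$. Define solutions of Eq.~(\ref{ueq}) in $|Z|>m_0$ by
\begin{align}
V_K&\sim{\rm const}\cdot e^{KZ}(-Z)^{-\nu},&&|\arg(-KZ)|<3\pi/2,\quad K\ne0,\\
V_0&\sim(-Z)^{1/4}e^{-2\sqrt{-Z}},&&|\arg(-Z)|<3\pi.
\end{align}
The standard facts of section~\ref{setup} apply to $V_0$ in the variable $\sqrt{-Z}$. Let $V_K^+$ and $V_K^-$ be the continuations from the negative to the positive axis through the upper and the lower half-plane, respectively.

Consider the ray $Z=-e^{i\varphi}p$, $p>0$, with $\varphi=-\frac23\arg K$. Both $V_K$ and $V_0$ decay along it. On the ray, $d^2u/dp^2=e^{2i\varphi}Q_Ku$ and
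\begin{equation}
e^{2i\varphi}Q_K=\Big(K^2e^{2i\varphi}+\frac{e^{i\varphi}}p\Big)\Big(1-\frac mZ\Big)^{-2}+O(p^{-2}).
\end{equation}
Both terms in the first bracket have arguments in $[-\pi/3,\pi/3]$. Hence $e^{2i\varphi}Q_K$ and $e^{2i\varphi}Q_0$ have positive real parts for $p\ge p_1$, where $p_1>m_0$ depends only on $m_0$ and $l$. It follows that $|V_K|^2$ and $|V_0|^2$ are convex in $p$. They therefore decrease, and do not vanish at $Z_1=-e^{i\varphi}p_1$.

Choose the constant so that $V_K(Z_1)=V_0(Z_1)$. Integrating the derivative of $W[V_0,V_K]$ along the ray gives
\begin{equation}
|V_K'(Z_1)-V_0'(Z_1)|\le\int_{p_1}^\infty|Q_K-Q_0|\,|V_0|\,\frac{|V_K|}{|V_K(Z_1)|}\,dp\le C|K|^2.
\end{equation}
Continuing along the circle $|Z|=p_1$ and using Gronwall's inequality, we obtain
\begin{equation}
V_K^\pm=V_0^\pm+O(K^2) \label{VK}
\end{equation}
for the Cauchy data at $Z=p_1$, uniformly for $\re K\ge0$ and $0\le m\le m_0$.

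On the positive axis,
\begin{equation}
V_0^\pm\sim\pm i(-1)^lZ^{1/4}e^{\pm i\chi},\qquad\chi=2\sqrt Z-l\pi-\frac{3\pi}4. \label{V0}
\end{equation}
These two solutions are independent, so $V_K^+$ and $V_K^-$ are independent for small $K$. For $\re K>0$ we have $V_K^\pm\sim{\rm const}\cdot e^{\pm i\pi\nu}e^{KZ}Z^{-\nu}$, with the same constant for both signs. The growing term cancels in the following nonzero combination, so for small $K$ with $\re K>0$ we have exactly
\begin{equation}
u_\infty\propto V_K^--e^{-2\pi i\nu}V_K^+. \label{stokes}
\end{equation}

\subsection{Quantum defect}

Define
\begin{equation}
S(K,m)=\frac{W[u_H,V_K^-]}{W[u_H,V_K^+]},\qquad\text{so that}\qquad u_H\propto V_K^--S\,V_K^+. \label{S}
\end{equation}
This ratio does not depend on the normalization of $V_K$, so it is holomorphic in $K$ wherever it is finite and $\re K>0$.

\textit{Value at threshold.} At $K=0$ and $m>0$, the solutions $u_H$ and $V_0^+$ carry currents of opposite signs. By Eq.~(\ref{flux}), the denominator of $S(0,m)$ is nonzero. Since $u_H$ is analytic in $K^2$ near $K=0$, Eq.~(\ref{VK}) gives
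\begin{equation}
S(K,m)=S(0,m)+O(K^2), \label{SK}
\end{equation}
locally uniformly in $m>0$, and $S(0,m)$ is continuous.

For $k=-i\eta$, the solution $V_K^-$ is exactly the incoming wave. Hence
\begin{equation}
1-\T_l(\omega)=\left|\frac{W[u_H,V_K^-]}{W[u_H,\overline{V_K^-}]}\right|^2.
\end{equation}
Letting $\eta\to0$ and using $\overline{V_0^-}=V_0^+$, we find
\begin{equation}
|S(0,m)|^2=1-\T_l(\mu). \label{modS}
\end{equation}
By Eq.~(\ref{Tbound}), $S(0,m)$ never vanishes.

\textit{Choice of branch.} At $K=m=0$ we have $u_C\propto\sqrt ZJ_{2l+1}(2\sqrt Z)$, which is asymptotic to a multiple of $Z^{1/4}\cos\chi$. So $u_C\propto V_0^--V_0^+$, and Eqs.~(\ref{weak}) and (\ref{VK}) give
\begin{equation}
S(K,m)\to1\qquad\text{as }(K,m)\to(0,0). \label{Sone}
\end{equation}
There is thus a unique continuous $\delta_l(\alpha)$ with
\begin{equation}
e^{2\pi i\delta_l}=S(0,m),\qquad\lim_{\alpha\to0}\delta_l=0.
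\end{equation}
Eqs.~(\ref{V0}) and (\ref{S}) give the asymptotic form (\ref{defdelta}). Eqs.~(\ref{modS}), (\ref{Tthr}) and (\ref{Tbound}) give Eq.~(\ref{II}). This proves (II).

\subsection{Eigenvalue with large $n$ \label{large}}

By Eqs.~(\ref{SK}) and (\ref{Sone}), $S(K,m)/S(0,m)\to1$ as $K\to0$, uniformly on the whole interval $0<m\le m_0$. We may therefore write $S=e^{2\pi i\delta(K)}$, where $\delta(K)\to\delta_l$ uniformly on that interval. By Eqs.~(\ref{stokes}) and (\ref{S}), near the threshold $F$ equals $S-e^{-2\pi i\nu}$ times a nonvanishing holomorphic factor. The exact quantization condition is then
\begin{equation}
\xi-\frac m{2\xi}+\delta(K)=n,\qquad n\in\mathbb Z. \label{quant}
\end{equation}

Choose $\xi_0$ so large that the left side differs from $\xi+\delta_l$ by less than $1/8$ whenever $|\xi|\ge\xi_0$, $\re\xi>0$, and $0<m\le m_0$. Then every bound state with $|\xi|\ge\xi_0$ lies within $1/8$ of a point $n-\delta_l$. Conversely, by Rouch\'e's theorem, for all large $n$ the disc $|\xi-n+\delta_l|<1/4$ contains exactly one bound state, and it is simple. Here ``large'' is uniform in $m\le m_0$, because $\delta_l$ is bounded there.

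By Eq.~(\ref{SK}), this state has $\nu=n-\delta_l+O(n^{-2})$. Substituting $\xi=\nu+2\alpha^2/\nu+O(\nu^{-3})$ into $\omega=\mu(1-\alpha^2/\xi^2)^{1/2}$ gives Eq.~(\ref{III}).

\subsection{Number of eigenvalues}

It remains to count the other states. The map $\omega\mapsto\xi$ takes the fourth quadrant conformally onto the fourth quadrant. For a large integer $N$, let $\Omega_N(m)$ be the part of the closed fourth quadrant of the $\xi$-plane with
\begin{equation}
\frac1{320}\le|\xi|\le N+\frac12-\re\delta_l.
\end{equation}
The Jost function is holomorphic inside $\Omega_N(m)$ and jointly continuous in $\xi$ and $m$ up to the boundary.

It has no zero on that boundary for any $m\in(0,m_0]$. The straight sides correspond to the negative imaginary $\omega$-axis, the interval $[0,\mu)$, and the lower side of the cut. These are covered by section~\ref{excl} and Eq.~(\ref{nocut}). By Eq.~(\ref{kbound}), there is no zero with $|\xi|\le1/320$. By section~\ref{large}, a zero on the outer arc would have $|\xi|$ within $1/8+O(1/N)$ of $n-\re\delta_l$ for some integer $n$, which is impossible for large $N$.

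By the argument principle, the number of zeros in $\Omega_N(m)$ is independent of $m\in(0,m_0]$. We evaluate it as $m\to0$ at fixed $N$.

Normalize $u_\infty\sim e^{-KZ}Z^\nu$. This solution is holomorphic in $m$ at $m=0$, where it is a multiple of the Whittaker function $W_{\xi,l+1/2}(2KZ)$. By Eq.~(\ref{weak}), the holomorphic function $W[u_\infty,u_H]/u_H(Z_0)$ converges to
\begin{equation}
\frac{W[u_\infty,u_C]}{u_C(Z_0)}=\frac{(2l+1)!\,(2K)^{-l-\xi}}{u_C(Z_0)\,\Gamma(l+1-\xi)}
\end{equation}
uniformly on a neighborhood of the half-annulus $1/320\le|\xi|\le N+1/2$, $\re\xi\ge0$. The limit has simple zeros at $\xi=l+1,\dots,N$ and no others there. By Hurwitz's theorem, for small $m$ there is exactly one zero near each of these points and no other. These zeros are bound states with $\re\omega>0$, so by section~\ref{excl} they lie in $\Omega_N(m)$.

Hence, for every $m\in(0,m_0]$ and all large $N$,
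\begin{equation}
\#\Big\{\text{bound states with }\re\omega>0,\ |\xi|<N+\frac12-\re\delta_l\Big\}=N-l. \label{count}
\end{equation}
The states outside $\Omega_N(m)$ are those of section~\ref{large} with $n\ge N+1$. The $N-l$ states inside depend continuously on $m$ as an unordered set. Since $m$ is a real parameter, they can be labeled continuously (Ref.~\cite{Kato}, Theorem II.5.2), and we label each by its limit $\xi\to n$ as $m\to0$. As $m_0$ is arbitrary, this proves (III).

\section{Bound-state eigenvalue: Strong coupling \label{strong}}

\subsection{Limit equation}

In the variables (\ref{scale}), Eq.~(\ref{dualeq}) at $\tau=0$ no longer contains $l$:
\begin{equation}
(z\partial_z)^2\psi=(z+z_0)^4\psi. \label{lim}
\end{equation}
Let $\zeta=z^2/2+2z_0z+z_0^2\ln z$. The function $Y=(z+z_0)\psi$ satisfies
\begin{equation}
\frac{d^2Y}{d\zeta^2}=(1+U)Y,\qquad U\,d\zeta=\frac{z_0-z}{(z+z_0)^4}\,dz. \label{liou}
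\end{equation}
Let $\psi_H^0=z^{b/2}\sum_jd_jz^j$, with $d_0=1/\Gamma(1+b)$ and $b=2z_0^2$, be the Frobenius solution. Let $\psi_\infty^0\sim z^{-1}e^{-\zeta}$ be the decaying solution. Since the singular point at infinity has rank two, this form holds for $|\arg z|<3\pi/4$ \cite{Sibuya}. The Wronskian
\begin{equation}
G(z_0)=z(\psi_\infty^0\partial_z\psi_H^0-\psi_H^0\partial_z\psi_\infty^0)
\end{equation}
is entire, and it is real on the real axis. We need three of its properties.

\textit{Growth.} Let $\Lambda=2+|z_0|$. For $z\ge8\Lambda$, $\re\zeta$ increases and $\int|U\,d\zeta|$ is bounded uniformly in $z_0$. The Volterra equation for Eq.~(\ref{liou}) then bounds the Cauchy data of $\psi_\infty^0$ at $z=8\Lambda$ by $\exp(C\Lambda^2\ln\Lambda)$. The Frobenius coefficients obey
\begin{equation}
j(j+b)d_j=4z_0^3d_{j-1}+6z_0^2d_{j-2}+4z_0d_{j-3}+d_{j-4}.
\end{equation}
On the circles $|b|=\frac12,\frac32,\dots$ we have $|j+b|\ge1/2$, so $|d_j|\le(C_1\Lambda^3)^j|d_0|$. This gives a bound of the same form $\exp(C\Lambda^2\ln\Lambda)$ for the Cauchy data of $\psi_H^0$ at $z=1/(2C_1\Lambda^3)$. Between the two points, $\ln z$ changes by $O(\ln\Lambda)$ and $|z+z_0|^2=O(\Lambda^2)$. Gronwall's inequality gives $\ln|G|\le C\Lambda^2\ln\Lambda$ on these circles. By the maximum principle, $G$ has order at most $2$.

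\textit{Positive axis.} For $z_0>0$, $G\ne0$ by the positivity argument of section~\ref{excl}. Moreover, $\zeta$ runs over the real line and $\int|U|d\zeta=O(z_0^{-2})$. The Volterra equation gives
\begin{equation}
G(z_0)=\frac{2z_0\,[1+O(z_0^{-2})]}{\Gamma(1+2z_0^2)},\qquad\ln|G(z_0)|=-4z_0^2\ln z_0+O(z_0^2)\qquad(z_0\to+\infty). \label{Gpos}
\end{equation}

\textit{Rays $\arg z_0=\pm3\pi/4$.} Put $z_0=ae^{-3\pi i/4}$ and $z=pe^{i\pi/4}$ with $a,p>0$. Eq.~(\ref{lim}) becomes the real equation $(p\partial_p)^2\psi=-(p-a)^4\psi$. The currents $p\im(\bar\psi\partial_p\psi)$ of $\psi_H^0$ and $\psi_\infty^0$ are $e^{-\pi a^2/2}\sinh(2\pi a^2)/2\pi$ and $-e^{\pi a^2/2}$. Eq.~(\ref{flux}) and the reality of $G$ give
\begin{equation}
|G(ae^{\pm3\pi i/4})|^2\ge\frac2\pi\sinh2\pi a^2. \label{Gray}
\end{equation}

\subsection{Zeros of the limit Wronskian}

Suppose that $G$ has only finitely many zeros in $|\arg z_0|\le3\pi/4$. Choose a smooth cutoff $\beta(a)\ge0$ that vanishes up to a radius beyond all these zeros and equals $1$ for large $a$. For $2<\lambda<3$, set
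\begin{equation}
I_\lambda(\theta)=\int_0^\infty\beta(a)\ln|G(ae^{i\theta})|\,a^{-\lambda-1}da.
\end{equation}
This integral converges absolutely and is continuous and even in $\theta$. Indeed, write $G$ as a Hadamard product with primary factors of genus $2$. The factor belonging to a zero $\varsigma\neq0$ contributes a continuous function of $\theta$, with absolute integral at most $C_\lambda|\varsigma|^{-\lambda}$. The sum of $|\varsigma|^{-\lambda}$ converges because $G$ has order at most $2$.

Within the sector, $\ln|G|$ is harmonic on the support of $\beta$. Integrating by parts in $a$ gives, for $|\theta|<3\pi/4$ and at first in the sense of distributions,
\begin{equation}
I_\lambda''+\lambda^2I_\lambda=\int_0^\infty\ln|G(ae^{i\theta})|\,\big[\lambda^2-(a\partial_a)^2\big](\beta a^{-\lambda})\,\frac{da}a.
\end{equation}
The integrand has a fixed compact support, so the right side is continuous and remains bounded as $\lambda\to2$. Since $I_\lambda'(0)=0$,
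\begin{equation}
I_\lambda(3\pi/4)=I_\lambda(0)\cos\frac{3\pi\lambda}4+O(1).
\end{equation}
Eq.~(\ref{Gpos}) gives $I_\lambda(0)=-4(\lambda-2)^{-2}+O((\lambda-2)^{-1})$, and $\cos(3\pi\lambda/4)=\sin[3\pi(\lambda-2)/4]$. Therefore
\begin{equation}
I_\lambda(3\pi/4)=-\frac{3\pi}{\lambda-2}+O(1)\longrightarrow-\infty.
\end{equation}
But by Eq.~(\ref{Gray}), $\ln|G|$ is positive far out on this ray, so $I_\lambda(3\pi/4)$ is bounded below. This is a contradiction.

Thus $G$ has infinitely many zeros in the sector. None lies on its boundary rays or on the positive axis. By reality, infinitely many distinct zeros $\varsigma_j$ satisfy $-3\pi/4<\arg\varsigma_j<0$.

\subsection{Eigenvalue with large $M\mu$}

Put $k=\mu^{4/3}\kappa$, with $\kappa$ in a small disc around $\kappa_j=(4\varsigma_j)^{-2/3}$. This point lies in the open first quadrant, and we take the corresponding $\omega$ in the fourth quadrant. As $\mu\to\infty$, uniformly on the disc,
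\begin{equation}
\tau\to0,\qquad\frac sk\to-1,\qquad z_0=\frac{\mu^2}{2\sqrt k\,(k-s)}\to\frac1{4\kappa^{3/2}}.
\end{equation}
At fixed $z$, we have $\tau^{-b/2}\psi_H\to\psi_H^0$ by analytic dependence on the parameters.

For the decaying solution, fix $z_2$ so large that $|\arg(z+z_0)^4|<\pi/4$ for $z\ge z_2$. Multiplying the equation by $\bar\psi_\infty$ and integrating gives
\begin{align}
-\re\big(zh\,\bar\psi_\infty\partial_z\psi_\infty\big)\Big|_{z_2}
&=\re\int_{z_2}^\infty\Big\{zh|\partial_z\psi_\infty|^2+\Big[\frac{(z+z_0)^4}{zh}+L\tau\Big]|\psi_\infty|^2\Big\}dz\nonumber\\
&\ge\int_{z_2}^\infty z|\partial_z\psi_\infty|^2dz.
\end{align}
So $\psi_\infty(z_2)\ne0$, and likewise $\psi_\infty^0(z_2)\ne0$. Normalize the Cauchy data at $z_2$ to a unit vector. By Fatou's lemma, every subsequential limit is a solution of Eq.~(\ref{lim}) with $\int_{z_2}^\infty z|\partial_z\psi|^2dz<\infty$, hence a multiple of $\psi_\infty^0$.

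It follows that the Wronskian of $\psi_\infty/\psi_\infty(z_2)$ and $\tau^{-b/2}\psi_H$ converges uniformly on the disc to $G(1/4\kappa^{3/2})/\psi_\infty^0(z_2)$. By Hurwitz's theorem, $\tilde F$ has a zero with $\kappa\to\kappa_j$. Since $\omega=is=-ik[1+o(1)]$ and $\mu=2\alpha$, this is Eq.~(\ref{IV}) with
\begin{equation}
c_j=-\frac i2\,\varsigma_j^{-2/3}.
\end{equation}
This proves (IV).

\section{Bound-state eigenvalue: Comparison with earlier treatments \label{comp}}

\textit{Comparison with the Heun treatment.} Ref.~\cite{LCD} looks for eigenvalues at real $k>0$. With the ingoing condition at the horizon, section~\ref{excl} shows that there are none. The explicit approximation
\begin{equation}
k=\frac{2n+1}{2n(n+1)+l(l+1)+1}\,\mu^2M
\end{equation}
of that paper corresponds to $\xi=n+\frac12+O(1/n)$. It reproduces the leading $1/n^2$ term of Eq.~(\ref{III}). At the next order, the real constant $1/2$ must be replaced by the complex, coupling-dependent quantity $-\delta_l$.

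\textit{Comparison with the weak-coupling treatment.} The widths in Refs.~\cite{Ternov,Detweiler,Baumann} require $\alpha\ll1$. At any coupling, Eqs.~(\ref{III}) and (\ref{modS}) give
\begin{equation}
\im\omega_n=\frac{\mu\alpha^2}{4\pi n^3}\ln\big[1-\T_l(\mu)\big]+O(n^{-4}),
\end{equation}
and Eq.~(\ref{Tbound}) bounds the coefficient explicitly from both sides. In one Kepler period $2\pi n^3/\mu\alpha^2$, a highly excited state thus survives with probability $1-\T_l(\mu)$, which is never less than $e^{-8\pi M\mu}$.

\textit{Comparison with the late-time treatment.} Refs.~\cite{KT,PSV} are the closest precedents for section~\ref{large}. There the leading term of the Green function just below the threshold has a denominator that is a linear combination of $e^{\pm i\pi\xi}$, and the ratio of the two coefficients plays the role of $S(0,m)$. A formal continuation of that term suggests a ladder of poles. The estimates of Ref.~\cite{PSV} concern real frequencies, whereas Eq.~(\ref{SK}) holds in a full complex half-plane. This is what proves that the ladder exists and that no other poles lie near the threshold. The global statements (\ref{I}), (\ref{count}) and (\ref{IV}) require information far from the threshold as well.

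\section{Conclusion \label{concl}}

We have determined the structure of the whole bound-state spectrum of a massive scalar field in the Schwarzschild spacetime. For each $l$ and each coupling, it is a continuous deformation of the hydrogen series. A state cannot cross the real or the imaginary axis, cannot escape to infinity, and cannot pass through the cut, since that would require complete absorption at a real frequency. At the threshold, the states accumulate according to a Rydberg law with one complex quantum defect. At strong coupling, some states move out to frequencies of order $\mu(M\mu)^{1/3}$, where they still decay exponentially in space although $\re\omega\gg\mu$.

Some questions remain. All but finitely many states are proved to be simple, but we have not excluded coincidences among the low levels at special couplings. The defect $\delta_l$ and the constants $c_j$ are defined exactly through ordinary differential equations, and we have no closed form for them. We have also not determined which label $n$ belongs to a given $c_j$.

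\end{document}
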